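\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\newcommand{\cO}{\mathcal O}

\title{A Higman--Neumann--Neumann theorem for Hopf algebras}
\author{Claude}
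\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Hopf algebra of at most countable dimension, over any field, is a Hopf subalgebra of an affine one. The latter can be generated by the entries of two $26\times 26$ multiplicative matrices and of their inverses. Nothing is assumed about the antipode. As a consequence, there are affine Hopf algebras whose antipode is neither injective nor surjective, in contrast to the noetherian case. The corresponding embedding statement for cosemisimple Hopf algebras, or for discrete quantum groups, is false: if a cosemisimple Hopf algebra over an algebraically closed field is generated by comodules of dimension $\le d$, then each of its non-trivial Hopf subalgebras has a non-trivial simple comodule of dimension $\le d^2$.
\end{abstract}

\noindent{\em Key words: Hopf algebra; affine algebra; antipode; compact matrix quantum group; coproduct; cosemisimple; diamond lemma; embedding theorem; free Hopf algebra; multilinear form}

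\tableofcontents

\section*{Introduction}

A Hopf algebra is {\it affine} if it is finitely generated as an algebra. This is the basic finiteness condition of the subject, and the universal constructions tend to violate it. Chirvasitu's study of (co)products and scalar extensions ends by showing that the free Hopf algebra on a finite-dimensional coalgebra is affine only when that coalgebra is pointed over the algebraic closure \cite[Proposition 2.18]{chi}. By a theorem of Takeuchi \cite{tak}, this is also exactly when the antipode of the free Hopf algebra is bijective \cite[Remark 2.19]{chi}. Goodearl and Zhang \cite{gz} compare affineness with several of its weakenings, and the question of Wu and Zhang \cite{wz} whether noetherian Hopf algebras are affine has seen recent progress \cite{htwz}.

We ask how much affineness constrains a Hopf algebra, and specifically which Hopf algebras can occur inside an affine one. Two classical answers point in opposite directions.
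\begin{itemize}
\item Every countable group embeds in a finitely generated group, by the theorem of Higman, Neumann and Neumann \cite{hnn}. There are analogues for associative algebras \cite{mal} and for Lie algebras \cite{shi}.
\item Hopf subalgebras of commutative affine Hopf algebras are again affine \cite{tak72}.
\end{itemize}
The group-theoretic proofs do not carry over. They compress many generators into a few by conjugation. Conjugation by grouplike elements, as in quantum HNN extensions \cite{fima}, preserves the dimension of a comodule, whereas the Hopf algebra to be embedded may require simple comodules of unbounded dimension. The embedding theorem nevertheless holds without restriction.

\begin{theoremN}\label{thA}
Let $K$ be a Hopf algebra over an arbitrary field.
\begin{enumerate}[(1)]
\item $K$ is a Hopf subalgebra of an affine Hopf algebra if and only if $\dim K\le\aleph_0$. In that case the ambient Hopf algebra can be generated by the entries of two $26\times 26$ multiplicative matrices and of their inverses.
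\item $K$ is a Hopf subalgebra of an affine Hopf algebra with bijective antipode if and only if $\dim K\le \aleph_0$ and the antipode of $K$ is injective.
\end{enumerate}
\end{theoremN}

Sciandra \cite[Theorem 6.1]{sci} has proved Skryabin's conjecture \cite{skr} that noetherian Hopf algebras have bijective antipode. The standard examples with non-bijective antipode \cite{tak,sch} are built on an infinite tower of iterated duals, and we know of no earlier affine example.

\begin{theoremN}\label{thB}
Over every field there is an affine Hopf algebra whose antipode is neither injective nor surjective.
\end{theoremN}

The proof of Theorem \ref{thA} places each comodule of $K$ in the middle of a filtration on a tensor product of smaller comodules. Some non-semisimple device of this kind is unavoidable.

\begin{theoremN}\label{thC}
Let $H$ be a cosemisimple Hopf algebra over an algebraically closed field, generated as an algebra by the coefficients of comodules of dimension $\le d$. Every Hopf subalgebra $K\le H$ with $\dim K>1$ has a non-trivial simple comodule of dimension $\le d^2$.

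In particular, $\prod_{n\ge 2}SU(n)$ is not a quotient of any compact matrix quantum group, so that not every countable discrete quantum group embeds in a finitely generated one.
\end{theoremN}

Section \ref{se1} gives the construction, Section \ref{se2} shows that it does not collapse $K$, and Section \ref{se3} proves the three theorems.

Several of the tools have precedents. Imposing subcomodules on a free Hopf algebra and controlling the result through normal forms goes back to Nichols \cite{nic} and Schauenburg \cite{sch}; see also \cite{chi2}. Hopf algebras attached to multilinear forms are studied in \cite{bdv}. The separation of structure maps into two classes, according to whether they lengthen or shorten words, follows Raedschelders and Van den Bergh \cite{rv}, and the lifting of syzygies is the Poincar\'e--Birkhoff--Witt argument of \cite{ber,bg}. What is added here is a sparse trilinear form for which a prescribed comodule can be inserted without creating new relations, together with a recursive use of that form. All of the required verifications are given below.

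\section{Hiding comodules inside tensor products}\label{se1}

We work over an arbitrary field $\Bbbk$, with \cite{mont} as a general reference. Comodules are right comodules. A finite-dimensional comodule $Y$ with a chosen basis amounts to a {\it multiplicative matrix} $[Y]=(y_{ij})$, meaning that $\Delta(y_{ij})=\sum_l y_{il}\otimes y_{lj}$ and $\varepsilon(y_{ij})=\delta_{ij}$. A linear map $f:Y\to Y'$ is colinear when $[Y']f=f[Y]$.

Over a Hopf algebra, the dual $Y^*$ has the same coordinate space as $Y$, and $[Y^*]$ is the transpose of $(S(y_{ij}))=[Y]^{-1}$. We write $Y^{(m)}$ for the $m$-fold dual. The antipode axiom on the entries of $[Y]$ says exactly that
\begin{equation}\label{eq:evcoev}
\coev_Y:\Bbbk\to Y\otimes Y^*,\quad 1\mapsto\sum_a e_a\otimes e_a,
\qquad
\ev_Y:Y^*\otimes Y\to \Bbbk,\quad e_a\otimes e_b\mapsto\delta_{ab}
\end{equation}
are colinear. Our goal in the first two sections is the following statement, in which $K$ may have any dimension.

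\begin{theorem}\label{th:main}
Let $K$ be a Hopf algebra and let $W_n$, $n\ge 0$, be $K$-comodules with $\dim W_n=n^2+14n+12$. There are a Hopf algebra $H$ containing $K$ as a Hopf subalgebra, and $26\times 26$ multiplicative matrices $u,x$ over $H$, such that
\begin{enumerate}[(a)]
\item the entries of $u^{\pm1}$ and $x^{\pm1}$ generate, as an algebra, a Hopf subalgebra $H'\le H$ that contains the coefficients of all the $W_n$;
\item $H$ is generated by $K$ and $H'$;
\item the antipode of $H$ is not surjective.
\end{enumerate}
\end{theorem}

The plan is to adjoin comodules $U_n$ and $X_n$, and to force
\begin{equation}\label{eq:Vn}
V_n:=W_n\oplus U_{n+1}\oplus X_{n+1}\oplus U_n^{(2)}\oplus X_n^{(2)}
\end{equation}
to be a subquotient of $U_n\otimes X_n$. Everything is then generated by $U_0$, $X_0$ and their first duals. The subquotient is specified by the following tensor.

\begin{definition}\label{def:T}
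Fix $r\ge 3$. Let $\Lambda$ and $R$ be $r$-element sets with a bijection $\Lambda\to R$, $\lambda\mapsto\bar\lambda$, and single out two elements $\sigma\ne *$ of $\Lambda$. Put
\[
I:=\{\tau,\beta\}\sqcup\Lambda\sqcup R,\qquad J:=(\Lambda\setminus\{\sigma,*\})\times R,
\]
so that $|I|=2r+2$ and $|J|=r(r-2)$. Set $I_0=I_1:=I$ and $I_2:=I\sqcup J$, with subscripts read modulo $3$.

Let $T_0:I_0\times I_1\times I_2\to\{0,1\}$ be the indicator function of the set consisting of
\begin{itemize}
\item all cyclic permutations of the triples $(\tau,\rho,\rho)$ for $\rho\in R$, of $(\sigma,\bar\lambda,\lambda)$ for $\lambda\in\Lambda$, and of $(\tau,*,\beta)$;
\item the triples $(\lambda,\rho,j)$ for $j=(\lambda,\rho)\in J$, which are not permuted.
\end{itemize}
For $t\in\mathbb Z$ define $T_t:I_t\times I_{t+1}\times I_{t+2}\to\{0,1\}$ by the rule $T_{t+1}(b,c,a)=T_t(a,b,c)$.

The {\it main order} on $I_t$ is a fixed total order with $\tau>\Lambda>R>\beta>J$. Tuples are compared lexicographically.
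\end{definition}

\begin{lemma}\label{le:T}
For every $t$ and every $c\in I_{t+2}$, the largest pair $(a,b)$ with $T_t(a,b,c)=1$ is given by the table
\[
\begin{array}{c|ccccc}
c&\beta&\tau&\rho\in R&\lambda\in\Lambda&(\lambda,\rho)\in J\\ \hline
(a,b)&(\tau,*)&(*,\beta)&(\tau,\rho)&(\sigma,\bar\lambda)&(\lambda,\rho)
\end{array}
\]
In particular, distinct $c$ give distinct pairs. The largest triple on which $T_t$ is non-zero is $(\tau,*,\beta)$.
\end{lemma}

\begin{proof}
The displayed pairs do occur, so it suffices to list their competitors.
\begin{itemize}
\item For $c=\beta$ and for $c\in J$ there are none.
\item For $c=\tau$ they are the pairs $(\rho,\rho)$, and $R<*$.
\item For $c=\rho$ they are $(\rho,\tau)$, the pair $(\lambda,\sigma)$ with $\bar\lambda=\rho$, and, when $t\equiv2$, pairs that start in $J$. None starts with $\tau$.
\item For $c=\lambda$ they are the pairs $(\bar\lambda',\lambda')$ if $\lambda=\sigma$, the pair $(\beta,\tau)$ if $\lambda=*$, and, when $t\equiv 1$, pairs that start in $R$. All start below $\sigma$.
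\end{itemize}
Finally, the triples that start with $\tau$ are the $(\tau,\rho,\rho)$ and $(\tau,*,\beta)$.
\end{proof}

\begin{construction}\label{con}
For each $n\ge0$ apply Definition \ref{def:T} with $r=n+12$, and introduce formal symbols
\[
U_n^{(m)},\quad X_n^{(m)},\quad P_n^{(m)}\qquad(m\ge0),
\]
called {\it letters}. Their underlying spaces are $\Bbbk^{I_0}$, $\Bbbk^{I_1}$ and $\Bbbk^{I_2}$ respectively. For a letter $Y$, we write $Y^*$ for the letter with superscript increased by one. Attach to each letter $Y$ a square matrix $[Y]$ of new variables. Let $F$ be the algebra coproduct of $K$ and the free algebra on all these variables. It is a bialgebra in which every $[Y]$ is multiplicative.

Following \eqref{eq:Vn}, let $V_n^{(m)}$ be the $F$-comodule
\[
W_n^{(m)}\oplus U_{n+1}^{(m)}\oplus X_{n+1}^{(m)}\oplus U_n^{(m+2)}\oplus X_n^{(m+2)}.
\]
Its dimension is $(r^2-10r-12)+2(2r+4)+2(2r+2)=r(r-2)$. We therefore index its basis by $J$, in the same way for all $m$.

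Now fix $n$ and drop it from the notation. Arrange the letters in two sequences $A_t$ ($t\ge0$) and $B_t$ ($t\ge-1$):
\[
\begin{aligned}
A_{3m}&=U^{(2m)},&\quad A_{3m+1}&=X^{(2m)},&\quad A_{3m+2}&=P^{(2m+1)},\\
B_{3m}&=U^{(2m+1)},& B_{3m+1}&=X^{(2m+1)},& B_{3m-1}&=P^{(2m)}.
\end{aligned}
\]
Thus $A_t^*=B_t$ and $B_t^*=A_{t+3}$, and both $A_t$ and $B_t$ have underlying space $\Bbbk^{I_t}$. We write tensor products of letters by juxtaposition.

The {\it basic maps} are the following linear maps, taken for all $n$. The {\it rising} ones are $\coev_Y$, defined by \eqref{eq:evcoev} for every letter $Y$, and
\[
\begin{aligned}
\mu_t&:B_{t-1}\to A_tA_{t+1},& e_c&\mapsto\sum_{a,b}T_t(a,b,c)\,e_a\otimes e_b&&(t\ge0),\\
\iota_m&:V^{(2m+1)}\to P^{(2m+1)},&&\text{the inclusion }\Bbbk^J\subset\Bbbk^{I\sqcup J}&&(m\ge0).
\end{aligned}
\]
The {\it falling} ones are $\ev_Y$ for every letter $Y$, and
\[
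\begin{aligned}
\nu_t&:B_{t+1}B_t\to A_{t+2},& e_b\otimes e_a&\mapsto\sum_{c}T_t(a,b,c)\,e_c&&(t\ge-1),\\
\pi_m&:P^{(2m)}\to V^{(2m)},&&\text{the projection }\Bbbk^{I\sqcup J}\to\Bbbk^J&&(m\ge0).
\end{aligned}
\]
The {\it defect} of a linear map $f:Z\to Z'$ is the matrix $D(f):=[Z']f-f[Z]$. Let $N\trianglelefteq F$ be the ideal generated by the entries of the defects of all basic maps, and set
\[
H:=F/N,\qquad u:=[U_0^{(0)}],\qquad x:=[X_0^{(0)}].
\]
\end{construction}

\begin{proposition}\label{pr:hopf}
$H$ is a Hopf algebra and $K\to H$ is a Hopf algebra morphism. Conditions (a) and (b) of Theorem \ref{th:main} hold, with $K$ replaced by its image.
\end{proposition}

\begin{proof}
For $D=D(f)$ as above we have $\varepsilon(D_{ij})=0$ and
\[
\Delta(D_{ij})=\sum_l[Z']_{il}\otimes D_{lj}+\sum_l D_{il}\otimes[Z]_{lj}.
\]
So $N$ is a biideal.

Extend the antipode of $K$ to an algebra anti-endomorphism $S$ of $F$ by $S([Y]_{ij}):=[Y^*]_{ji}$. Up to sign, $S$ takes the entries of $D(f)$ to those of the defect of the transpose of $f$. Here the transpose is regarded as a map between the starred words, written in reverse order. Transposition acts on the basic maps by
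\[
\coev_Y\mapsto\ev_{Y^*},\quad \ev_Y\mapsto\coev_{Y^*},\quad \mu_t\mapsto\nu_t\mapsto\mu_{t+3},\quad \pi_m\mapsto\iota_m\mapsto\pi_{m+1}.
\]
Hence $S(N)\subseteq N$. The antipode axiom holds in $H$ on the image of $K$. It also holds on the entries of each $[Y]$, because \eqref{eq:evcoev} is colinear over $H$. It therefore holds throughout.

The map $\mu_0:P_n^{(0)}\to U_n^{(0)}X_n^{(0)}$ is injective by Lemma \ref{le:T}, and $\pi_0:P_n^{(0)}\to V_n^{(0)}$ is onto. Both are $H$-colinear. Consequently, in $H$,
\begin{equation}\label{eq:span}
\text{the entries of $[P_n^{(0)}]$ and $[V_n^{(0)}]$ lie in the span of the products }[U_n^{(0)}]_{ab}[X_n^{(0)}]_{cd}.
\end{equation}
For $n=0$ this shows that $H'$ contains the entries of $S^2(u)$ and $S^2(x)$. Thus $H'$ is $S$-stable. Being generated by subcoalgebras, it is a Hopf subalgebra. Induction on $n$ in \eqref{eq:span} shows that $H'$ contains the coefficients of all $W_n$, $U_n^{(0)}$, $X_n^{(0)}$ and $P_n^{(0)}$. By $S$-stability it contains the coefficients of all letters.
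\end{proof}

\section{The construction does not collapse}\label{se2}

Grade the algebra $F$ by giving $K$ weight $0$, the entries of $U$- and $X$-letters weight $2$, and the entries of $P$-letters weight $3$. Write $F_{\le s}$ for the associated filtration, so that $F_{\le 0}=K$.

A {\it term} $z$ is a formal product of letters, symbols $V_n^{(m)}$ and elements of $K$, the last regarded as $1\times1$ matrices. It has an underlying space $E_z$, the tensor product of those of its factors. It also has a matrix $[z]$, whose entries are the ordered products of entries of the factors. Its weight $|z|$ is the sum of the weights of the factors, with $V_n^{(m)}$ counted as $2$. The entries of $[z]$ lie in $F_{\le|z|}$. Defects make sense for all linear maps between terms.

Each basic map has a {\it heavy side}, consisting of one or two letters, and a {\it light side} of strictly smaller weight. The heavy side is the target of a rising map and the source of a falling one. Let $|f|$ be the weight of the heavy side of $f$, and put
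\[
N_s:=\sum F_{\le i}\,D(f)_{ab}\,F_{\le j},
\]
the sum being over all basic maps $f$, all $a,b$, and all $i,j$ with $i+|f|+j\le s$. Then $N=\bigcup_s N_s$, and $N_s=0$ for $s\le2$.

\begin{theorem}\label{th:pbw}
$N\cap F_{\le s}=N_s$ for every $s\ge0$. In particular, $K\to H$ is injective.
\end{theorem}

Some preparation is needed. Call a linear map between terms {\it $s$-colinear} if the entries of its defect lie in $N_s$. Since $D(gf)=D(g)f+gD(f)$, such maps are closed under composition.

A basic map can be applied to part of a term, with the identity on the remaining factors. The result is $s$-colinear as soon as its source and target have weight $\le s$. The same is true of $\ev$ and $\coev$ for the $V_n^{(m)}$: these are direct sums of basic maps of weight $4$ and of maps that are already colinear over $K$.

Fix a basis of $K$ containing $1$. A {\it pattern} is a term
\[
w=\kappa_0Y_1\kappa_1\cdots Y_\ell\kappa_\ell
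\]
with the $Y_i$ letters and the $\kappa_i$ in that basis. The entries of all the matrices $[w]$ together form the usual basis of the coproduct $F$. Hence
\begin{equation}\label{eq:Fw}
F=\bigoplus_w F_w,\qquad E_w^*\otimes E_w\xrightarrow{\ \cong\ }F_w,\quad \varphi\otimes\xi\mapsto\varphi[w]\xi .
\end{equation}
Suppose that the heavy side of a basic map occurs in $w$, either as one letter or as two consecutive letters separated by $\kappa_i=1$. Replacing that occurrence by the light side produces a term of smaller weight. In this way we obtain the {\it rising maps} $c:z_c\to w$ {\it into} $w$, and the {\it falling maps} $f:w\to z_f$ {\it out of} $w$. Each of these maps {\it occupies} one or two of the positions $1,\dots,\ell$.

The next two lemmas describe how these maps interact.

\begin{lemma}\label{le:mixed}
Let $w$ be a pattern of weight $s$, let $c$ be a rising map into $w$, and let $f$ be a falling map out of $w$. Then $fc:z_c\to z_f$ is $(s-1)$-colinear.
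\end{lemma}

\begin{proof}
If $c$ and $f$ occupy disjoint positions, apply them in the opposite order. The intermediate term then has weight $<s$, as do $z_c$ and $z_f$, and the claim follows.

Suppose that they share a position. The heavy sides of the $\mu_t$ and $\iota_m$ consist of $A$-letters, and those of the $\nu_t$ and $\pi_m$ consist of $B$-letters. So at least one of $c$ and $f$ is a (co)evaluation. No two-letter word is the heavy side of both a rising and a falling map, so exactly one position is shared. There are three cases.

\smallskip\noindent
{\bf (I) Both maps are (co)evaluations.} The letters involved are $YY^*Y$ or $Y^*YY^*$, and $fc$ is the identity.

\smallskip\noindent
{\bf (II) One of the maps is some $\mu_t$ or $\nu_t$.} The four possibilities are listed below, with the letters involved on the left:
\[
\begin{aligned}
&B_tA_tA_{t+1}:&(\ev_{A_t}\otimes\id)(\id\otimes\mu_t)&=\nu_{t-1},\\
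&A_tA_{t+1}B_{t-2}:&(\id\otimes\ev_{B_{t-2}})(\mu_t\otimes\id)&=\nu_{t-2},\\
&A_tB_tB_{t-1}:&(\id\otimes\nu_{t-1})(\coev_{A_t}\otimes\id)&=\mu_t,\\
&B_{t+1}B_tA_{t+3}:&(\nu_t\otimes\id)(\id\otimes\coev_{B_t})&=\mu_{t+2}.
\end{aligned}
\]
Each identity is a restatement of $T_t(a,b,c)=T_{t+1}(b,c,a)$. The map on the right is defined whenever the letters on the left are. Thus $fc$ is a basic map applied between terms of weight $<s$.

\smallskip\noindent
{\bf (III) One of the maps is some $\iota_m$ or $\pi_m$.} The letters involved are two $P$-letters, of total weight $6$. With the superscripts of $P$ and $V$ suppressed, the four possibilities are
\[
\begin{aligned}
\ev_P(\iota_m\otimes\id)&=\ev_V(\id\otimes\pi_m),&\qquad
(\pi_m\otimes\id)\coev_P&=(\id\otimes\iota_m)\coev_V,\\
\ev_P(\id\otimes\iota_m)&=\ev_V(\pi_{m+1}\otimes\id),&
(\id\otimes\pi_{m+1})\coev_P&=(\iota_m\otimes\id)\coev_V.
\end{aligned}
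\]
The right-hand sides only pass through terms of weight $\le5$. Restoring the other factors of $w$, they are $(s-1)$-colinear.
\end{proof}

\begin{lemma}\label{le:syz}
Let $w$ be a pattern of weight $s$.
\begin{enumerate}[(1)]
\item Consider the map $\bigoplus_cE_{z_c}\to E_w$ given by all rising maps into $w$. Its kernel is spanned by elements $g\eta-g'\eta$, where $g:z\to z_c$ and $g':z\to z_{c'}$ are $(s-1)$-colinear, $cg=c'g'$, and $\eta\in E_z$.
\item Consider the map $\bigoplus_fE_{z_f}^*\to E_w^*$ given by all falling maps out of $w$. Its kernel is spanned by elements $\psi g-\psi g'$, where $g:z_f\to z$ and $g':z_{f'}\to z$ are $(s-1)$-colinear, $gf=g'f'$, and $\psi\in E_z^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf (1)} Give the index sets of $A$-letters the main order, and give those of $B$-letters any order in which $\beta$ is largest. The standard basis of $E_w$ consists of index words, which we order lexicographically from left to right. The {\it leading word} of a non-zero vector is the largest word appearing in it.

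Under a basic rising map, the images of the basis vectors have pairwise distinct leading words, each with coefficient $1$. These {\it leading segments} are
\begin{itemize}
\item $(\tau,\tau)$, on $A_tB_t$, for $\coev_{A_t}$;
\item $(\beta,\beta)$, on $B_tA_{t+3}$, for $\coev_{B_t}$;
\item the pairs of Lemma \ref{le:T}, on $A_tA_{t+1}$, for $\mu_t$;
\item the single indices $j\in J$, on $A_{3m+2}$, for $\iota_m$.
\end{itemize}
For a rising map $c$ into $w$ and a basis vector $e$ of $E_{z_c}$, the leading word of $c(e)$ is obtained by inserting the appropriate leading segment. For fixed $c$, this word determines $e$.

We first find all ways in which two leading segments, belonging to distinct rising maps into $w$, can overlap inside one index word. Distinct rising maps never occupy the same set of positions.
\begin{itemize}
\item At a $B$-letter, a leading pair can only end with $\tau$ and can only begin with $\beta$.
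\item At an $A$-letter, a leading pair ends in $\{*,\beta\}\cup R$ and begins in $\{\tau\}\cup\Lambda$.
\item No leading pair involves an index from $J$.
\end{itemize}
So an overlap can only take place at the index $*$. The only leading pair ending with $*$ is $(\tau,*)$, and the only one beginning with $*$ is $(*,\beta)$. The sole overlap is therefore
\begin{equation}\label{eq:overlap}
(\tau,*,\beta)\quad\text{on}\quad A_tA_{t+1}A_{t+2}.
\end{equation}
It is accounted for by the identity
\begin{equation}\label{eq:square}
(\mu_t\otimes\id)\coev_{B_{t-1}}=(\id\otimes\mu_{t+1})\coev_{A_t}.
\end{equation}
Indeed, both sides send $1$ to $\sum T_t(a,b,c)\,e_a\otimes e_b\otimes e_c$, whose leading word is \eqref{eq:overlap} by Lemma \ref{le:T}.

Now write a non-zero element of the kernel as a linear combination of pairs $(c,e)$. Let $\omega$ be the largest of the leading words of the corresponding vectors $c(e)$. Since $\omega$ must cancel, it arises from at least two pairs $(c,e)$ and $(c',e')$, necessarily with $c\ne c'$.

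There are $(s-1)$-colinear maps $g,g'$ with $cg=c'g'$, and a basis vector $\eta$ of their common source, such that $cg(\eta)$ has leading word $\omega$ with coefficient $1$.
\begin{itemize}
\item If $c$ and $c'$ occupy disjoint positions, let $z$ be obtained from $w$ by making both replacements. Let $g$ and $g'$ be the two ways of applying one of the two basic maps to $z$, and let $\eta$ be the basis vector determined by $e$ and $e'$.
\item Otherwise we are in the situation \eqref{eq:overlap}, and we take for $g,g'$ the two coevaluations in \eqref{eq:square}.
\end{itemize}
In both cases $g$ and $g'$ are basic maps applied between terms of weight $<s$.

Because $c$ sends distinct basis vectors to vectors with distinct leading words, $g\eta$ is $e$ plus a combination of basis vectors whose images have leading words $<\omega$. The same holds for $g'\eta$ and $e'$. Subtracting a multiple of $g\eta-g'\eta$ removes $(c,e)$ and introduces no new pair with leading word $\ge\omega$. We conclude by induction on $\omega$ and on the number of pairs attaining it.

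\smallskip\noindent
{\bf (2)} Transpose the falling maps, read words from right to left, and exchange the roles of $A$- and $B$-letters when ordering indices. The transposes of $\nu_t$, $\pi_m$ and the evaluations are then given by the formulas for $\mu_t$, $\iota_m$ and the coevaluations. The leading segments are thus the ones listed above. The only overlap is on $B_{t+2}B_{t+1}B_t$, and the role of \eqref{eq:square} is played by
\[
\ev_{B_t}(\nu_{t+1}\otimes\id)=\ev_{A_{t+2}}(\id\otimes\nu_t).
\]
Both sides send $e_c\otimes e_b\otimes e_a$ to $T_t(a,b,c)$. The induction in (1) now applies unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pbw}]
Every element of $N$ lies in some $N_s$, and $N_s\subseteq F_{\le s}$. It is therefore enough to prove that
\begin{equation}\label{eq:step}
N_s\cap F_{\le s-1}=N_{s-1}\qquad(s\ge1).
\end{equation}
Modulo $N_{s-1}$, the space $N_s$ is spanned by the elements
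\begin{equation}\label{eq:rels}
\varphi[w]c\xi-\varphi c[z_c]\xi
\qquad\text{and}\qquad
\psi f[w]\zeta-\psi[z_f]f\zeta .
\end{equation}
Here $w$ runs over the patterns of weight $s$, $c$ over the rising maps into $w$, and $f$ over the falling maps out of $w$. The vectors are $\varphi\in E_w^*$, $\xi\in E_{z_c}$, $\psi\in E_{z_f}^*$ and $\zeta\in E_w$. In each expression the first summand lies in $F_w$ and the second in $F_{\le s-1}$.

Fix $w$. Let $C\le E_w$ be the sum of the images of the rising maps, and let $L\le E_w^*$ be the sum of the images of the transposed falling maps. Under \eqref{eq:Fw}, the first summands in \eqref{eq:rels} span
\[
G_w:=E_w^*\otimes C+L\otimes E_w\ \le\ F_w .
\]
We claim that there is a linear map $\Theta_w:G_w\to F_{\le s-1}/N_{s-1}$ with
\begin{equation}\label{eq:theta}
\Theta_w(\varphi\otimes c\xi)=\varphi c[z_c]\xi,\qquad
\Theta_w(\psi f\otimes\zeta)=\psi[z_f]f\zeta .
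\end{equation}
In the verification, all congruences are modulo $N_{s-1}$.

The first formula is well defined on $E_w^*\otimes C$. By Lemma \ref{le:syz}(1) it suffices to check it on the elements $g\eta-g'\eta$ described there, and
\[
\varphi c[z_c]g\eta-\varphi c'[z_{c'}]g'\eta\equiv\varphi(cg-c'g')[z]\eta=0 .
\]
The second formula is well defined on $L\otimes E_w$, by Lemma \ref{le:syz}(2) and
\[
\psi g[z_f]f\zeta-\psi g'[z_{f'}]f'\zeta\equiv\psi[z](gf-g'f')\zeta=0 .
\]
The two domains intersect in $L\otimes C$, which is spanned by the tensors $\psi f\otimes c\xi$. On such a tensor the two formulas give $\psi fc[z_c]\xi$ and $\psi[z_f]fc\xi$. These are congruent by Lemma \ref{le:mixed}. This proves the claim.

Now let $y\in N_s$ have weight-$s$ component $\sum_wy_w$, with $y_w\in F_w$. Comparing \eqref{eq:rels} with \eqref{eq:theta}, we see that $y_w\in G_w$ for all $w$, and that
\[
y-\sum_wy_w\equiv-\sum_w\Theta_w(y_w).
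\]
If $y\in F_{\le s-1}$, then all $y_w$ vanish, so $y\in N_{s-1}$. This is \eqref{eq:step}. Taking $s=0$ in the statement of the theorem gives $N\cap K=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
In view of Proposition \ref{pr:hopf} and Theorem \ref{th:pbw}, only (c) remains.

Let $F'\le F$ be the subalgebra generated by $K$ and by the entries of the letters with superscript $m\ge1$. Then $S(F)\subseteq F'$. The basic maps whose heavy side involves only such letters are the (co)evaluations for those letters, the $\mu_t$ with $t\ge2$, the $\nu_t$ with $t\ge0$, all $\iota_m$, and the $\pi_m$ with $m\ge1$. Their light sides also have all coefficients in $F'$.

Suppose that $u_{11}\equiv y$ modulo $N$ for some $y\in F'\cap F_{\le s}$, with $s$ minimal. If $s\le2$, then $u_{11}-y\in N\cap F_{\le2}=N_2=0$. This is impossible, since $u_{11}\notin F'$.

If $s\ge3$, then $y-u_{11}\in N_s$. The weight-$s$ components $y_w$ of $y$ therefore lie in the spaces $G_w$, and the only patterns $w$ that occur have $F_w\subseteq F'$. For those patterns the elements \eqref{eq:rels} belong to $N\cap F'$. Subtracting a combination of them from $y$ lowers $s$, contradicting minimality.

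Hence the image of $u_{11}$ in $H$ does not lie in $S(H)$.
\end{proof}

\section{Consequences, and the cosemisimple obstruction}\label{se3}

\begin{proof}[Proof of Theorem \ref{thA}]
The stated conditions are clearly necessary. Assume that $\dim K\le\aleph_0$.

{\bf (1)} By the finiteness theorem \cite[5.1.1]{mont}, $K$ is the union of an increasing sequence of finite-dimensional subcoalgebras $C_i$. Each $C_i$ is a $K$-comodule whose coefficients span $C_i$. Since $n^2+14n+12\to\infty$, we can choose the $W_n$ of Theorem \ref{th:main} so that every $C_i$ is a direct summand of one of them, padding with trivial comodules. Then $K\le H'$, and so $H=H'$ is affine, with the required generators.

{\bf (2)} Let $H\ge K$ be affine, and let $\widehat H$ be the colimit of
\[
H\xrightarrow{\ S^2\ }H\xrightarrow{\ S^2\ }H\xrightarrow{\ S^2\ }\cdots .
\]
This Hopf algebra has bijective antipode \cite[Proposition 2.7]{sch}. The kernel of the first structure map $H\to\widehat H$ is $\bigcup_n\ker S^{2n}$. It meets $K$ trivially when the antipode of $K$ is injective.

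Form the crossed product $\widehat H\rtimes\mathbb Z$, in which a grouplike generator $g$ of $\mathbb Z$ acts by the Hopf automorphism $S^2$. It is a Hopf algebra with bijective antipode, and it contains $K$. Every element of $\widehat H$ has the form $g^{-n}hg^n$ with $h$ in the image of $H$. So the crossed product is generated by that image and $g^{\pm1}$, and is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Schauenburg \cite{sch} constructs a Hopf algebra whose antipode is not injective. Take a non-zero element in the kernel of that antipode. The smallest Hopf subalgebra $K$ containing it has at most countable dimension. The affine Hopf algebra $H\ge K$ built in the proof of Theorem \ref{thA}(1) then has non-injective antipode. Its antipode is not surjective either, by Theorem \ref{th:main}(c).
\end{proof}

Following \cite[Definition 0.3]{gz}, a Hopf algebra is {\it locally affine} if each of its finite subsets lies in an affine Hopf subalgebra.

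\begin{corollary}\label{cor}
Let $\Bbbk$ be a field.
\begin{enumerate}[(1)]
\item Every Hopf algebra of at most countable dimension embeds in a quotient of the free Hopf algebra on the coalgebra $M_{26}(\Bbbk)^*\oplus M_{26}(\Bbbk)^*$.
\item Every Hopf algebra embeds in a locally affine one.
\item If $\Bbbk$ is countable, there is a single affine Hopf algebra containing all finite-dimensional Hopf algebras and the coordinate rings of all affine algebraic groups over $\Bbbk$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thA}(1).

For (2), Theorem \ref{th:main} enlarges a Hopf algebra so that any prescribed finite-dimensional subcoalgebra lies in an affine Hopf subalgebra. Do this for all finite-dimensional subcoalgebras in turn, taking unions at limit ordinals. Then repeat the whole process countably many times.

For (3), there are only countably many isomorphism classes of the Hopf algebras in question. Apply Theorem \ref{thA} to their tensor product.
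\end{proof}

We now turn to the cosemisimple case. The only tool needed is Frobenius reciprocity, in the form
\[
\Hom(Y\otimes Z,M)\cong\Hom(Y,M\otimes Z^*),\qquad \Hom(M,Z\otimes Y)\cong\Hom(Z^*\otimes M,Y).
\]

\begin{proof}[Proof of Theorem \ref{thC}]
Suppose that every non-trivial simple $K$-comodule has dimension $>d^2$. Call a finite-dimensional $H$-comodule $Y$ {\it good} if $\Hom(Y,Y\otimes Z)=0$ for all non-trivial simple $K$-comodules $Z$. The trivial comodule is good, and so is any direct summand of a good comodule.

Let $Y$ be simple and good, and let $Z$ be a simple $K$-comodule. The trivial comodule occurs exactly once in the $K$-comodule $Z\otimes Z^*$. Hence
\[
\End(Y\otimes Z)\cong\Hom(Y,Y\otimes Z\otimes Z^*)\cong\End(Y)=\Bbbk ,
\]
so $Y\otimes Z$ is simple. If $Z$ is non-trivial and $\dim U\le d$, it follows that
\[
\Hom(U\otimes Y,U\otimes Y\otimes Z)\cong\Hom(U^*\otimes U\otimes Y,Y\otimes Z)=0 .
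\]
Indeed, in the second space the target is simple and has larger dimension than the source. Thus $U\otimes Y$ is good.

Every simple $H$-comodule is a summand of a tensor product of comodules of dimension $\le d$. By induction on the number of factors, all simple $H$-comodules are good.

On the other hand, $K\ne\Bbbk$ has a non-trivial simple comodule $Y$, and $\dim Y>d^2\ge 1$. The trivial comodule occurs only once in $Y^*\otimes Y$, so the latter has a non-trivial simple summand $Z$. Then
\[
\Hom(Y,Y\otimes Z)\cong\Hom(Y^*\otimes Y,Z)\ne0 ,
\]
and $Y$ is not good. This contradiction proves the first assertion.

The Hopf algebra of a compact matrix quantum group is cosemisimple and affine \cite{wor}. If $\prod_nSU(n)$ were a quotient of that quantum group, its Hopf algebra would contain $\cO(SL_n)$ for every $n\ge 2$. The smallest non-trivial simple $\cO(SL_n)$-comodule has dimension $n$, which exceeds $d^2$ for large $n$.
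\end{proof}

\begin{example}
Over $\mathbb C$, the Hopf algebra $\bigotimes_{n\ge2}\cO(SL_n)$ is commutative, cosemisimple and of countable dimension. It embeds in an affine Hopf algebra with bijective antipode by Theorem \ref{thA}. By Theorem \ref{thC}, it embeds in no affine cosemisimple Hopf algebra. The same holds for the algebra of locally constant functions on the product of all finite simple alternating groups.
\end{example}

\begin{remarks}
\leavevmode
\begin{enumerate}[(1)]
\item The bound in Theorem \ref{thC} is nearly optimal. Over $\mathbb C$, the Hopf algebra $\cO(SL_d)$ is generated by a $d$-dimensional comodule. The smallest non-trivial simple comodule of its Hopf subalgebra $\cO(PGL_d)$ has dimension $d^2-1$.
\item We have made no attempt to lower the number $26$.
\item Construction \ref{con} imposes infinitely many relations. We do not prove the analogue of Higman's theorem \cite{hig}, which would embed every recursively presented Hopf algebra in a finitely presented one. Nor do we know whether a residually finite-dimensional Hopf algebra of countable dimension always embeds in a residually finite-dimensional affine one.
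\end{enumerate}
\end{remarks}

\end{document}
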